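\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
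\newcommand{\Ct}{\widetilde{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\title[Parahoric group schemes and $(\Gamma,G)$-bundles via lattices]{Parahoric group schemes and $(\Gamma,G)$-bundles\\ via lattices in the Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Damiolini and Hong proved that, in characteristic zero, generically simply connected parahoric Bruhat--Tits group schemes on a curve come from $(\Gamma,G_\ad)$-bundles on Galois coverings. We give a short proof of this theorem. The ramification is supplied by a root of one rational function, and the bundle is a component of the frame bundle of a lattice in the generic Lie algebra. The proof does not use buildings, uniformization, the Riemann existence theorem, or gluing of group schemes.
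\end{abstract}
\maketitle

\section{Introduction}

Principal bundles, parabolic bundles and Prym line bundles on a smooth projective curve $C$ can all be viewed as torsors under the \emph{parahoric Bruhat--Tits group schemes} of \cite{PR10,Hei10}. Such a group scheme is reductive away from finitely many \emph{ramified points}, where its integral points form a parahoric subgroup. For applications, for instance to twisted conformal blocks \cite{HK}, one wants to present it by means of a Galois covering $\pi\colon\Ct\to C$. If $\Gamma$ is the Galois group and $\Ec$ is a $(\Gamma,G_\ad)$-bundle on $\Ct$, then the invariant sections of $G_\Ec=\Ec\times^{G_\ad}G$ form a group scheme $\pi_*(G_\Ec)^\Gamma$ over $C$. Balaji and Seshadri obtained presentations of this kind in the generically split case \cite[Theorem 5.2.7]{BS15}, and Damiolini and Hong removed the splitting hypothesis \cite[Theorem 6.2.2]{DH}. The purpose of this note is to give a simpler proof of the latter result, in the following form.

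\begin{intromain}
Let $C$ be a connected smooth projective curve of genus $g$ over an algebraically closed field $k$ of characteristic zero, and let $G$ be a simply connected semisimple group over $k$. Let $\Gc$ be a parahoric Bruhat--Tits group scheme over $C$, with $s\geq0$ ramified points, whose generic fiber is a form of $G$. Then there are a $\Gamma$-covering $\pi\colon\Ct\to C$, an action of $\Gamma$ on $G$ by diagram automorphisms, and a $(\Gamma,G_\ad)$-bundle $\Ec$ on $\Ct$ such that
\[\Gc\cong\pi_*(G_\Ec)^\Gamma.\]
If $(g,s)\neq(0,1)$, then $\pi$ can be chosen \'etale away from the ramified points of $\Gc$.
\end{intromain}

In \cite{DH} the group $G$ is simple and the case $(g,s)=(0,1)$ is excluded. The last assertion is not part of the statement there, but it follows from the construction, so we prove it as well.

The idea is to construct a vector bundle on $\Ct$ in place of a group scheme. A parahoric subgroup over $k(\!(z)\!)$ is given by a rational cocharacter $\theta$, and over $\Oc_m=k[\![z^{1/m}]\!]$ we attach to it the lattice
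\begin{equation}\label{eq:lattice}
\Lambda=(\mathfrak t\otimes\Oc_m)\oplus\bigoplus_{\alpha}\bigl(\g_\alpha\otimes z^{-\alpha(\theta)}\Oc_m\bigr).
\end{equation}
This is a Galois stable Lie algebra isomorphic to $\g\otimes\Oc_m$. The rational sections of $\pi^*\Lie(\Gc)$ which lie in these lattices form a bundle of Lie algebras on $\Ct$. It is a subsheaf of a constant sheaf on which $\Gamma$ already acts, so there are no gluing maps whose equivariance has to be checked. We take for $\Ec$ a connected component of its bundle of frames.

\medskip

We know of two earlier proofs. The one in \cite{DH} describes $\Gc$ away from the ramified points by Heinloth's uniformization theorem \cite{Hei10}, and chooses a covering with prescribed ramification indices, which rests on the Riemann existence theorem. It then glues a group scheme on that covering, applies the classification of forms of $G$ over a base, passes to a second covering, and descends twice. Pappas and Rapoport \cite[Theorem 1.1 and \S2.2]{PR22} show that a suitable point of the building becomes hyperspecial after a field extension, and join the corresponding Bruhat--Tits group schemes by Beauville--Laszlo gluing. This yields an equivariant reductive group scheme, from which a $(\Gamma,G_\ad)$-bundle remains to be extracted. Their theorem also covers most positive characteristics, which ours does not.

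The present proof uses one covering and none of these tools. From Bruhat--Tits theory it takes only the definition of a parahoric subgroup. Beyond textbook material it quotes the three general facts (F1)--(F3) below. Both earlier proofs need these as well, with the connectedness of stabilizers in the building playing the role of (F1) in \cite{PR22}.

Several of our ingredients are due to others. Conjugation by $z^\theta$ comes from \cite[Theorem 8.5]{Kac90} and \cite[Theorem 2.3.1]{BS15}. Combining it with the big cell and (F1) is the idea of \cite[Theorem 4.1.2]{DH}; in Section~\ref{sec:local} we carry this out in full, with a finite dimensional group replacing a pro-algebraic one. Passing to a component of an $\Aut(G)$-bundle is taken from \cite[\S6.1]{DH}. That sufficiently divisible ramification is enough, and that group schemes over $C$ can be compared through their integral points, is used in \cite[\S2.2]{PR22}. Finally, Balaji and Pandey \cite{BP} use bundles of Lie algebras and ramified coverings to construct generically split Bruhat--Tits group schemes over wonderful compactifications. Our contribution is the resulting shorter route to the theorem.

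\subsection*{Structure of the paper}
Section~\ref{sec:parahoric} contains the definitions and the comparison of group schemes by their points. The lattice \eqref{eq:lattice} is studied in Section~\ref{sec:local}. Section~\ref{sec:bundles} explains how an equivariant $\Aut(G)$-bundle gives a $(\Gamma,G_\ad)$-bundle. The theorem is proved in Section~\ref{sec:global}.

\subsection*{Notation and quoted results}
The field $k$ is algebraically closed of characteristic zero. We write $\Kc_m=k(\!(z^{1/m})\!)$, $\Oc_m=k[\![z^{1/m}]\!]$, $\Kc=\Kc_1$ and $\Oc=\Oc_1$, and we normalize the valuation $v$ by $v(z)=1$. Every extension of $\Kc$ of degree $m$ is isomorphic to $\Kc_m$.

Curves are connected, smooth and projective, and $F=k(C)$. For a closed point $x$ of a curve, $\Oc_x$ is the completed local ring, $\Kc_x$ its fraction field and $v_x$ its normalized valuation. A \emph{$\Gamma$-covering} of $C$ is the normalization of $C$ in a finite Galois extension of $F$ with group $\Gamma$.

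We fix a simply connected semisimple group $G$ over $k$ and a pinning, with Borel subgroup $B$, maximal torus $T$, roots $\Phi$ and root subgroups $x_\alpha\colon\mathbb{G}_a\cong U_\alpha$. Its Lie algebra is $\g=\mathfrak t\oplus\bigoplus\g_\alpha$. Let $D$ be the finite group of \emph{diagram automorphisms}, that is, those preserving the pinning. Then
\[A:=G_\ad\rtimes D=\Aut(G)=\Aut(\g),\]
and this remains true over every extension of $k$. We use the following results without proof.

\begin{itemize}
\item[(F1)] If an automorphism $\sigma$ of $G$ preserves $B$ and $T$, then $G^\sigma$ is connected \cite[Theorem 8.2]{Ste68}.
\item[(F2)] Let $\pi\colon\Ct\to C$ be a $\Gamma$-covering, and $\Hc$ a smooth affine group scheme over $\Ct$ with a compatible action of $\Gamma$. Then the functor $Y\mapsto\Hc(Y\times_C\Ct)^\Gamma$ is represented by a smooth affine group scheme $\pi_*(\Hc)^\Gamma$ over $C$ \cite[\S\S2--3]{Edi92}.
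\item[(F3)] A reductive group scheme over $\Oc$ whose generic fiber is a form of $G$ is isomorphic to $G_\Oc$ \cite[XXII 2.3 and XXIII 5.2]{SGA3}.
\end{itemize}

\section{Parahoric Bruhat--Tits group schemes}\label{sec:parahoric}

We recall the definitions, written so that all relative roots are treated alike.

\subsection{Parahoric subgroups}
Let $\tau\in D$ have order $r$, and let $\gamma$ be a generator of $\Gal(\Kc_r/\Kc)$. Write $q\mapsto{}^\gamma q$ for the action of $\gamma$ on $G(\Kc_r)$ through the coefficients. Let $G_\tau$ be the quasi-split $\Kc$-form of $G$ for which $(G_\tau)_{\Kc_r}=G_{\Kc_r}$, with $\gamma$ acting by $q\mapsto\tau({}^\gamma q)$.

As $\tau$ permutes the simple coroots, $S=T^\tau$ is a torus. The restrictions of the roots to $S$ are the relative roots, and we denote by $\Rc$ the set of non-divisible ones. For $a\in\Rc$, let $\Phi_a$ be the set of roots restricting to $a$ or $2a$. These sets partition $\Phi$, each consists of roots of one sign, and $U_a=\prod_{\alpha\in\Phi_a}U_\alpha$ is a subgroup of $G$ stable under $T$ and $\tau$. For $\theta\in X_*(S)\otimes\RR$, put
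\[\Uc_{a,\theta}=G_\tau(\Kc)\cap\Bigl\{\prod_{\alpha\in\Phi_a}x_\alpha(c_\alpha)\ :\ c_\alpha\in\Kc_r,\ v(c_\alpha)\geq-\alpha(\theta)\Bigr\}.\]
By the commutator relations, this does not depend on the order of the factors.

\begin{defi}\label{def:parahoric}
The \emph{parahoric subgroup} $\Pc_\theta\subset G_\tau(\Kc)$ is generated by $G_\tau(\Kc)\cap T(\Oc_r)$ and the groups $\Uc_{a,\theta}$ for $a\in\Rc$.
\end{defi}

\begin{rmk}
This agrees with \cite[Definition 2.1.2]{DH}, where $\Uc_{a,\theta}$ appears as the set of elements of Chevalley--Steinberg valuation at least $-a(\theta)$; see \cite[4.1.5, 4.1.9, 4.2.2]{BT84}. Indeed, if $2a$ is not a relative root, the $c_\alpha$ are Galois conjugate up to constants, and that valuation is their common value $v(c_\alpha)$. If $2a$ is a relative root, an element is a product of Galois conjugate triples $x_\alpha(c)x_{\alpha+\beta}(-d)x_\beta(\bar c)$ with $d+\bar d=c\bar c$, and its valuation is $\frac12v(d)=\min\{v(c),\frac12v(d)\}$. The subgroup attached to $2a$ lies in $\Uc_{a,\theta}$ and can be omitted. Lastly, $G_\tau(\Kc)\cap T(\Oc_r)$ is a product of groups of the form $\Oc_e^\times$, so it equals its identity component.
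\end{rmk}

\subsection{Group schemes over curves}

\begin{defi}\label{def:BT}
Let $\Gc$ be a smooth affine group scheme over $C$ with connected fibers, whose generic fiber is a form of $G$. Let $R\subset C$ be the finite set of \emph{ramified points}, where the fiber is not reductive. We call $\Gc$ a \emph{parahoric Bruhat--Tits group scheme} if for each $x\in R$, after identifying $\Kc_x$ with $\Kc$, some isomorphism $\Gc_{\Kc_x}\cong G_\tau$ carries $\Gc(\Oc_x)$ onto a subgroup $\Pc_\theta$.
\end{defi}

Here $\tau$ and $\theta$ depend on $x$. Allowing conjugates of $\Pc_\theta$ gives the same notion, since the conjugation can be absorbed into the isomorphism.

The next lemma is a case of the extension principle of \cite[1.7]{BT84}. We include the proof.

\begin{lemma}\label{lem:points}
Let $\Gc$ and $\Gc'$ be smooth affine group schemes over $C$ with the same generic fiber $H$. If $\Gc(\Oc_x)=\Gc'(\Oc_x)$ in $H(\Kc_x)$ for all $x\in C$, then $\Gc\cong\Gc'$.
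\end{lemma}

\begin{proof}
Let $M_x\subset F[H]$ be the coordinate ring of $\Gc$ over the local ring of $C$ at $x$. These rings are the stalks of a subsheaf of the constant sheaf $F[H]$, which determines $\Gc$ together with its group law. It therefore suffices to prove that
\[M_x=\{f\in F[H]\ :\ f(\Gc(\Oc_x))\subset\Oc_x\}.\]
The inclusion $\subset$ is clear. Let $f$ belong to the right hand side, let $z\in F$ be a uniformizer at $x$, and let $n\geq0$ be minimal with $z^nf\in M_x$. Suppose $n>0$. By Hensel's lemma every $k$-point of the fiber at $x$ lifts to $\Gc(\Oc_x)$, so $z^nf$ vanishes at all these $k$-points. The fiber is reduced, hence $z^nf\in zM_x$, contradicting the choice of $n$.
\end{proof}

\section{Parahoric subgroups from invariants}\label{sec:local}

This section contains the only computation with roots that we need.

\subsection{The lattice attached to a parahoric subgroup}

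\begin{prop}\label{prop:local}
Given $\tau$ and $\theta$, there is an integer $N\geq1$ such that, for every positive multiple $m$ of $N$, some isomorphism $\phi\colon G_{\Kc_m}\to(G_\tau)_{\Kc_m}$ has the following properties:
\begin{itemize}
\item[(a)] the lattice $\Lambda=d\phi(\g\otimes\Oc_m)$ in $\Lie(G_\tau)\otimes_\Kc\Kc_m$ is stable under $\Gal(\Kc_m/\Kc)$;
\item[(b)] $\phi(G(\Oc_m))\cap G_\tau(\Kc)=\Pc_\theta$.
\end{itemize}
\end{prop}

\begin{proof}
The group $\Pc_\theta$ depends only on the integers $n_\alpha=\lfloor r\alpha(\theta)\rfloor$. The finite system of inequalities $n_\alpha\leq r\alpha(\theta)<n_\alpha+1$ has rational coefficients, so we may replace $\theta$ by a rational solution. Choose a multiple $N$ of $r$ such that all $N\alpha(\theta)$ are integers.

For a multiple $m$ of $N$, the element $\lambda=m\theta$ is a $\tau$-invariant cocharacter of the adjoint torus $T_\ad$. Set $z^\theta=\lambda(z^{1/m})$ and
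\[\phi=\Ad_{z^{-\theta}}\colon G_{\Kc_m}\longrightarrow G_{\Kc_m}=(G_\tau)_{\Kc_m}.\]
Thus $\phi$ fixes $T$ pointwise and sends $x_\alpha(c)$ to $x_\alpha(z^{-\alpha(\theta)}c)$, and $\Lambda$ is the lattice \eqref{eq:lattice}. Extend $\gamma$ to a generator of $\Gal(\Kc_m/\Kc)$. It acts on $\Lie(G_\tau)\otimes_\Kc\Kc_m=\g\otimes\Kc_m$ as $\tau\otimes\gamma$, and so it permutes the summands of \eqref{eq:lattice}. This proves (a).

Write $\gamma(z^{1/m})=\zeta^{-1}z^{1/m}$ and set $\sigma=\Ad_{\lambda(\zeta)}\circ\,\tau$. Then $\tau({}^\gamma\phi(q))=\phi(\sigma({}^\gamma q))$ for $q\in G(\Kc_m)$. The left hand side of (b) is therefore $\phi(Q)$, where
\[Q=\{q\in G(\Oc_m)\ :\ \sigma({}^\gamma q)=q\}.\]
Moreover, $\phi$ maps $Q\cap T(\Oc_m)$ onto $G_\tau(\Kc)\cap T(\Oc_r)$, and $Q\cap U_a(\Oc_m)$ onto $\Uc_{a,\theta}$. Let $Q'\subset Q$ be generated by $Q\cap T(\Oc_m)$ and the $Q\cap U_a(\Oc_m)$. We must show that $Q'=Q$.

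Multiplication identifies $\prod_{a<0}U_a\times T\times\prod_{a>0}U_a$ with the big cell $\Omega$, which is open in $G$. The automorphism $q\mapsto\sigma({}^\gamma q)$ preserves the $\Oc_m$-points of each factor. Uniqueness of the factorization then gives
\[Q\cap\Omega(\Oc_m)\subset Q'.\]
Now let $q\in Q$, and let $q_0\in G^\sigma$ be its reduction modulo $z^{1/m}$. By (F1) the variety $G^\sigma$ is irreducible. Its open subsets $G^\sigma\cap\Omega$ and $G^\sigma\cap\Omega q_0^{-1}$ contain $1$ and $q_0^{-1}$ respectively, so they have a common $k$-point $h$. View $h$ as a constant element of $Q$. Both $h$ and $hq$ reduce to points of $\Omega$, so both lie in $Q\cap\Omega(\Oc_m)$. Hence $q=h^{-1}(hq)\in Q'$.
\end{proof}

\begin{rmk}
Once $r\mid m$ and $m\theta\in X_*(T_\ad)$, the argument works in every characteristic not dividing $m$. Since (F2) and Lemma~\ref{lem:points} also hold for tame coverings of formal disks, it identifies the parahoric group scheme of $\Pc_\theta$ with $\Res_{\Oc_m/\Oc}(G_{\Oc_m})^\sigma$. This is the local theorem \cite[Theorems 4.1.2 and 4.2.1]{DH}.
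\end{rmk}

\section{\texorpdfstring{$(\Gamma,G_\ad)$}{(Gamma,Gad)}-bundles}\label{sec:bundles}

Frames of a bundle of Lie algebras form an $A$-bundle. Here we reduce the structure group to $G_\ad$, and this is where the action of $\Gamma$ by diagram automorphisms appears.

\subsection{Components of equivariant bundles}
Let $\pi\colon\Ct\to C$ be a $\Gamma$-covering.

\begin{defi}
Let $\rho\colon\Gamma\to D$ be a homomorphism. A \emph{$(\Gamma,G_\ad)$-bundle} is a right $G_\ad$-bundle $\Ec$ on $\Ct$ with a left action $*$ of $\Gamma$, covering the action on $\Ct$, such that
\[\gamma*(eb)=(\gamma*e)\,\rho(\gamma)b\rho(\gamma)^{-1}\qquad(e\in\Ec,\ b\in G_\ad).\]
The group $\Gamma$ then acts on $G_\Ec=\Ec\times^{G_\ad}G$ by $\gamma[e,q]=[\gamma*e,\rho(\gamma)(q)]$.
\end{defi}

\begin{lemma}\label{lem:component}
Let $\Fc$ be a right $A$-bundle on $\Ct$ with a left action of $\Gamma$ which covers the action on $\Ct$ and commutes with $A$. Suppose that $\Fc/G_\ad\to\Ct$ has a rational section. Then there are a homomorphism $\rho\colon\Gamma\to D$, a $(\Gamma,G_\ad)$-bundle $\Ec$, and a $\Gamma$-equivariant isomorphism $G_\Ec\cong\Fc\times^AG$, where $\Gamma$ acts on the target through $\Fc$.
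\end{lemma}

\begin{proof}
The $D$-bundle $\Fc/G_\ad$ is finite over $\Ct$, so the rational section extends to a section. Its preimage $\Ec\subset\Fc$ is a $G_\ad$-bundle, and the translates $\Ec d$ for $d\in D$ are the distinct connected components of $\Fc$. Define $\rho$ by $\gamma(\Ec)=\Ec\rho(\gamma)$. Because $\Gamma$ commutes with $A$, the map $\rho$ is a homomorphism and
\[\gamma*e=\gamma(e)\rho(\gamma)^{-1}\]
makes $\Ec$ a $(\Gamma,G_\ad)$-bundle. The inclusion $\Ec\subset\Fc$ induces an isomorphism $G_\Ec\cong\Fc\times^AG$. It is equivariant since $[\gamma*e,\rho(\gamma)(q)]=[\gamma(e),q]$ in $\Fc\times^AG$.
\end{proof}

\section{Parahoric Bruhat--Tits group schemes from coverings}\label{sec:global}

\subsection{Kummer coverings}
Proposition~\ref{prop:local} only asks that the ramification indices be divisible by a given integer, and radicals achieve this. Recall that for $f\in F^\times$ the extension $F(f^{1/N})/F$ is cyclic, with ramification index $N/\gcd(N,v_x(f))$ at $x$. The constructions in the next lemma are classical. Its second assertion is needed only for the last assertion of Theorem~\ref{thm:main}.

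\begin{lemma}\label{lem:cover}
Let $R\subset C$ be a set of $s$ points and let $N\geq1$. There is a finite Galois extension of $F$ whose ramification indices over $R$ are divisible by $N$. If $(g,s)\neq(0,1)$, it can be chosen unramified outside $R$.
\end{lemma}

\begin{proof}
For the first assertion take $F(f^{1/N})$, where $f$ has a simple zero at each point of $R$.

For the second, take $F$ if $s=0$. Suppose $s\geq2$. The group $\Pic^0(C)$ is divisible, so for distinct $x,x'\in R$ we can write $x-x'=N\Delta+\operatorname{div}(f)$ with $\Delta$ a divisor. Then $F(f^{1/N})$ has index $N$ at $x$ and $x'$ and is unramified elsewhere. Take the compositum over all such pairs. If $s=1$ and $g\geq1$, a line bundle of order two defines a connected \'etale double covering of $C$, on which $R$ has two preimages. Apply the previous case to that curve and take the Galois closure over $F$.
\end{proof}

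\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\Gc$ be a parahoric Bruhat--Tits group scheme over a curve $C$ of genus $g$, whose generic fiber is a form of $G$. Let $R$ be its set of ramified points and $s=|R|$. There are a $\Gamma$-covering $\pi\colon\Ct\to C$, a homomorphism $\rho\colon\Gamma\to D$, and a $(\Gamma,G_\ad)$-bundle $\Ec$ on $\Ct$ such that $\Gc\cong\pi_*(G_\Ec)^\Gamma$. If $(g,s)\neq(0,1)$, then $\pi$ can be chosen \'etale over $C\setminus R$.
\end{theorem}

\begin{proof}
Let $H$ be the generic fiber of $\Gc$, let $\h=\Lie(H)$, and let $I$ be the $F$-variety of Lie algebra isomorphisms $\g\otimes F\to\h$. Since $A=\Aut(\g)=\Aut(G)$, this is an $A$-torsor whose points are the differentials of the isomorphisms $\phi$ from $G$ to $H$. We have an isomorphism
\begin{equation}\label{eq:generic}
I\times^AG\cong H,\qquad[d\phi,q]\mapsto\phi(q),
\end{equation}
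because this formula defines a Galois equivariant isomorphism over $\overline F$.

\smallskip
\emph{The covering.} Let $F'$ be the residue field of a point of the $D$-torsor $I/G_\ad$. It is Galois over $F$. It is unramified at each $x\notin R$, because $I(\Kc_x)\neq\emptyset$ by (F3). Let $N$ be a common multiple of the integers which Proposition~\ref{prop:local} attaches to the points of $R$. Let $L$ be the compositum of $F'$ with an extension given by Lemma~\ref{lem:cover}, let $\Gamma=\Gal(L/F)$, and let $\pi\colon\Ct\to C$ be the corresponding covering. Its ramification indices over $R$ are divisible by $N$. If $(g,s)\neq(0,1)$, we can take it to be \'etale over $C\setminus R$.

\smallskip
\emph{The bundle.} Let $x\in C$, identify $\Kc_x$ with $\Kc$, and let $m$ be the ramification index of $\pi$ over $x$. There is an isomorphism $\phi\colon G_{\Kc_m}\to H_{\Kc_m}$ such that $\Lambda=d\phi(\g\otimes\Oc_m)$ is Galois stable and
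\begin{equation}\label{eq:points}
\phi(G(\Oc_m))\cap H(\Kc_x)=\Gc(\Oc_x).
\end{equation}
For $x\in R$ this is Proposition~\ref{prop:local}. For $x\notin R$ we take the base change of an isomorphism $G_{\Oc_x}\cong\Gc_{\Oc_x}$ given by (F3), so that $\Lambda=\Lie(\Gc)\otimes\Oc_m$.

For each $y\in\pi^{-1}(x)$, use a $\Kc_x$-isomorphism $\Kc_m\cong\Kc_y$ to transport $\phi$ and $\Lambda$ to an isomorphism $\phi_y\colon G_{\Kc_y}\to H_{\Kc_y}$ and a lattice $\Lambda_y\subset\h\otimes_F\Kc_y$. As $\Lambda$ is Galois stable, $\Lambda_y$ does not depend on this choice. In particular $\gamma(\Lambda_y)=\Lambda_{\gamma y}$ for all $\gamma\in\Gamma$. Hence
\[\Lc(V)=\{\xi\in\h\otimes_FL\ :\ \xi\in\Lambda_y\text{ for all }y\in V\},\qquad\emptyset\neq V\subset\Ct\text{ open},\]
defines a $\Gamma$-equivariant sheaf of Lie algebras on $\Ct$. It is a vector bundle with generic fiber $\h\otimes_FL$ and completed stalks $\Lambda_y$. Indeed, if $\Mc$ is the twist of $\pi^*\Lie(\Gc)$ by a sufficiently large divisor supported over $R$, then $\Lc$ is the kernel of the surjection from $\Mc$ onto the sheaf of finite length $\bigoplus_y(\Mc\otimes\Oc_y)/\Lambda_y$.

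Let $\Fc$ be the closed subscheme of the frame bundle of $\Lc$ consisting of the linear isomorphisms from $\g$ to $\Lc$ which preserve the bracket. The section $d\phi_y$ identifies $\Fc_{\Oc_y}$ with $A_{\Oc_y}$ for every $y$. Thus $\Fc$ is smooth and surjective over $\Ct$, and is an $A$-bundle. The action of $\Gamma$ on $\Lc$ induces one on $\Fc$, commuting with $A$. The generic fiber of $\Fc$ is $I_L$, with $\Gamma$ acting through $L$. Since $L\supset F'$, the quotient $\Fc/G_\ad$ has a rational section. Lemma~\ref{lem:component} now gives $\rho$ and a $(\Gamma,G_\ad)$-bundle $\Ec$ with $G_\Ec\cong\Fc\times^AG$.

\smallskip
\emph{The comparison.} By \eqref{eq:generic}, the generic fiber of $G_\Ec$ is $H_L$ with its Galois action, and the section $d\phi_y$ shows that $G_\Ec(\Oc_y)=\phi_y(G(\Oc_y))$ inside $H(\Kc_y)$. The group scheme $\Gc'=\pi_*(G_\Ec)^\Gamma$ is smooth and affine by (F2), and its generic fiber is $\Res_{L/F}(H_L)^\Gamma=H$. Since $\Spec(\Oc_x)\times_C\Ct$ is the disjoint union of the $\Spec(\Oc_y)$ for $y\in\pi^{-1}(x)$, we obtain
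\[\Gc'(\Oc_x)=\{h\in H(\Kc_x)\ :\ h\in\phi_y(G(\Oc_y))\text{ for all }y\in\pi^{-1}(x)\}=\Gc(\Oc_x),\]
where the second equality is \eqref{eq:points}. By Lemma~\ref{lem:points}, $\Gc\cong\Gc'$.
\end{proof}

\begin{rmk}
The last assertion of the theorem fails when $(g,s)=(0,1)$. By the Riemann--Hurwitz formula, a covering of $\mathbb P^1$ which is \'etale outside one point is trivial, and then $\pi_*(G_\Ec)^\Gamma$ has no ramified point.
\end{rmk}

\begin{rmk}
The proof applies to every finite Galois extension $L$ of $F$ which contains $F'$ and has ramification indices divisible by $N$ over $R$. For example, if $G$ is simple and not of type $D_4$, and extra branch points are allowed, then $\Gamma$ can be taken cyclic. Indeed, $|D|\leq2$, so $F'=F(\sqrt f)$ for some $f\in F^\times$. After multiplying $f$ by a square we have $v_x(f)\neq0$ for all $x\in R$. Then $L=F(f^{1/n})$ works, with $n=2N\prod_{x\in R}|v_x(f)|$.
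\end{rmk}

\end{document}
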